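\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\MRP}{\mathcal{M}^{\sigma,R,P}}
\newcommand{\Hom}{\textnormal{Hom}}
\newcommand{\Ext}{\textnormal{Ext}}
\newcommand{\Coh}{\textnormal{Coh}}
\newcommand{\Ap}{\mathcal{A}^p}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Reflexive Sheaves and Fourier-Mukai Transforms]
{Reflexive Sheaves, Stable Complexes and Fourier-Mukai Transforms on Elliptic Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
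We revisit two statements of Chuang and Lo on elliptic fibrations of arbitrary dimension: a vanishing theorem for reflexive WIT$_1$ sheaves, and the open immersion of a moduli stack of complexes into a moduli stack of Gieseker stable sheaves that they deduce from it. The vanishing theorem is false as stated. We give counterexamples, and replace it with a necessary and sufficient condition. We then give a short proof that the open immersion exists, with fewer hypotheses. It is induced by the Fourier-Mukai transform preceded by a sufficiently negative twist, and the twist cannot be omitted in general.
\end{abstract}

\maketitle

\section{Introduction}

A relative Fourier-Mukai transform $\Psi : D(X) \to D(Y)$ between dual elliptic fibrations allows one to compare moduli problems on $X$ and on $Y$. Bridgeland \cite{Br} carried this out for stable sheaves on elliptic surfaces, and Bridgeland-Maciocia \cite{BM} for rank-one sheaves on elliptic threefolds. Lo \cite{Lo2} turned to 2-term complexes on threefolds that are semistable for a polynomial stability in the sense of Bayer \cite{Ba}, and Chuang-Lo \cite{CL} treated bases of any dimension.

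The difficulty for complexes is to show that the transform is torsion-free. The tool for this in \cite{CL} is Theorem 3.16 of that paper. It asserts that, if the fibres are Cohen-Macaulay with trivial dualising sheaves, then every reflexive $\Psi$-WIT$_1$ sheaf $F$ satisfies
\begin{equation}\label{van}
\Ext^1(\mathcal B_X \cap W_{0,X}, F)=0.
\end{equation}
Here $\mathcal B_X \cap W_{0,X}$ consists of the $\Psi$-WIT$_0$ sheaves that vanish on the generic fibre. The main application, \cite[Theorem 4.26]{CL}, is an open immersion
\begin{equation}\label{imm}
\MRP \hookrightarrow \MM^s
\end{equation}
from a stack of semistable complexes on $X$ to the stack of Gieseker stable torsion-free sheaves on $Y$, for some polarisation.

\subsection{Overview of results}

We do not prove \cite[Theorem 3.16]{CL} as stated, because it is false. By Proposition \ref{counter}, every fibration considered in \cite{CL} carries a $\Psi$-WIT$_1$ vector bundle that violates \eqref{van}. This also applies to the threefold version \cite[Theorem 2.19]{Lo2}. We prove two replacements in Section \ref{complexes}, with no assumption on the dualising sheaves of the fibres. Theorem \ref{twist} says that every reflexive sheaf satisfies \eqref{van} after a sufficiently negative twist. Theorem \ref{criterion} says that a reflexive $\Psi$-WIT$_1$ sheaf satisfies \eqref{van} exactly when it remains WIT$_1$ on the fibres over the codimension-one points of the base.

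In Theorem \ref{main} of Section \ref{moduli}, we construct an open immersion \eqref{imm} in the full generality of \cite[Theorem 4.26]{CL}, and without its hypotheses on the fibres and on the slope. The functor we use is $E \mapsto \Psi(E(-m))$ for $m \gg 0$. Its kernel differs from that of $\Psi$ by a line bundle from $X$, which is the usual ambiguity in the choice of a universal sheaf. The proof in \cite{CL} takes $m=0$; Example \ref{example} shows that the transform can then have torsion.

The argument is brief. Each complex can be written as $[G \to V]$, with $G$ reflexive and $V$ locally free, and $G$ is the kernel of a map of vector bundles $U_0 \to U_1$. After twisting, Serre vanishing and left exactness give
\[
\wh{E} \subset \wh{G} \subset \wh{U_0},
\]
where the last sheaf is locally free. This takes the place of the torsion pair lemmas, the estimate on Ext sheaves, the three spectral sequences and the two uses of Serre duality in \cite[Section 3]{CL}.

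No result of \cite{CL} is used in our proofs. In particular, Appendix \ref{PSC} shows that $\MRP$ is open in the stack of all complexes. In \cite{Lo1,CL} this rests on a semistable reduction theorem for complexes, which we neither use nor reprove; we deduce it from the presentation $[G\to V]$ and Koll\'ar's spaces of quotient husks \cite{Ko}.

Several ideas are borrowed. Bridgeland-Maciocia twist by a very positive line bundle to make rank-one sheaves WIT$_0$ in the proof of \cite[Theorem 1.4]{BM}, and our twist is its counterpart for WIT$_1$ sheaves. The step from torsion-freeness to stability is also theirs, and Lemma \ref{polarisation} is a uniform version of \cite[Lemma 2.1]{BM}. Our counterexamples are elementary modifications along vertical divisors, which are well known to create unstable fibres \cite{FMW}; compare also \cite[Section 7.3]{Br}. We are not aware of an earlier mention of their conflict with \eqref{van}.

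\section{Preliminaries and notation}

\subsection{Notation}

As in \cite{Br,BM}, the ground field is $\mathbb C$. Sheaves are coherent, $D(X)$ is the bounded derived category, and $[G \to V]$ denotes a complex in degrees $-1$ and $0$. We use freely that boundedness of sets of sheaves is preserved by taking duals, kernels, cokernels and extensions. Statement numbers for papers refer to their arXiv versions.

\subsection{The setup}\label{setup}

The setting is that of \cite[Section 2.2]{CL}. The maps $\pi : X \to S$ and $\wh\pi : Y \to S$ are flat morphisms of smooth projective varieties whose general fibres are smooth curves of genus one, and $n = \dim X = \dim Y \geq 2$. Each of $X,Y$ is a fine relative moduli space of stable sheaves on the fibres of the other. The universal sheaves on $X \times_S Y$ define functors $\Psi : D(X) \to D(Y)$ and $\Phi : D(Y) \to D(X)$ with $\Phi\Psi \cong [-1]$ and $\Psi\Phi \cong [-1]$.

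We put $\mathcal P_y = \Phi(\OO_y)$; on a smooth fibre this sheaf has rank $a>0$ and degree $b$. Writing $r$ for rank and $d$ for fibre degree, we have $r(\Psi E) = a\,d(E) - b\,r(E)$. We set $\mu = d/r$, and fix a very ample line bundle $\OO_X(1)$ of class $L$.

Let $\Psi^i = H^i \circ \Psi$. An object $E$ is WIT$_i$ if $\Psi E \cong \wh E[-i]$ for a sheaf $\wh E$, and $W_{i,X}$ is the category of WIT$_i$ sheaves. A sheaf is \emph{vertical} if its support does not dominate $S$, or equivalently if $r=d=0$. The vertical sheaves on $X$ form the category $\mathcal B_X$. We need the following standard facts.
\begin{itemize}
\item[(i)] The transform of a sheaf lies in degrees $0$ and $1$, since the fibres are curves. Thus, on sheaves, $\Psi^0$ is left exact and $\Psi^1$ is right exact. Subsheaves of WIT$_1$ sheaves are WIT$_1$, and sheaves of finite length are WIT$_0$. The same holds for $\Phi$.
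\item[(ii)] For a sheaf $T$ on $Y$ we have $\Phi^1 T \in W_{0,X}$. Every sheaf on $X$ has a WIT$_0$ subsheaf with WIT$_1$ quotient. Both follow formally from (i) and the inversion formulas \cite[Section 6.2]{Br}.
\item[(iii)] The functors are $\OO_S$-linear, and commute with derived base change on $S$ and with pushforward from fibres \cite[Section 6.1]{BBH}. In particular, the supports of $E$ and $\Psi E$ have the same image in $S$. We write $\Psi_s$ for the induced functor on the fibre $X_s$, and $F|_s$ for the restriction of a sheaf $F$.
\item[(iv)] For a general closed point $s$, the functor $\Psi_s$ is an equivalence. On a smooth curve of genus one, a sheaf of positive rank is simple if and only if it is a stable bundle \cite[Proposition 3.1, Remark 3.4]{Br}.
\end{itemize}

\section{Reflexive Sheaves and Fourier-Mukai Transforms}\label{complexes}

In this section we determine when \eqref{van} holds. Only the first two results are needed for the open immersion. Since $\Psi$ is an equivalence, we have
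\begin{equation}\label{parseval}
\Ext^1(A,F) \cong \Hom(\wh A, \wh F) \quad \text{for } A \in W_{0,X},\ F \in W_{1,X}.
\end{equation}
Hence a WIT$_1$ sheaf $F$ satisfies \eqref{van} whenever $\wh F$ has no nonzero vertical subsheaf.

\begin{lemma}\label{serre}
Let $U$ be a vector bundle on $X$. For all $m \gg 0$, the sheaf $U(-m)$ is WIT$_1$ and its transform is locally free.
\end{lemma}

\begin{proof}
For a closed point $y \in Y$, applying $\Phi$ gives
\[
\Hom\bigl(\Psi(U(-m))[1], \OO_y[i]\bigr) \cong H^i\bigl(X, U^\ast \otimes \mathcal P_y(m)\bigr).
\]
The $\mathcal P_y$ form a bounded set. By Serre vanishing, for $m \gg 0$ these groups are zero for all $y$ and all $i \neq 0$. A complex $K \in D(Y)$ with $\Hom(K,\OO_y[i])=0$ for all $y$ and all $i \neq 0$ is a vector bundle in degree $0$, as one sees from its minimal free resolution at each point.
\end{proof}

\begin{theorem}\label{twist}
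Let $\mathcal G$ be a bounded set of reflexive sheaves on $X$. For every $m \gg 0$ there is a vector bundle $W$ on $Y$ such that, for all $G \in \mathcal G$, the sheaf $G(-m)$ is WIT$_1$ and its transform is a subsheaf of $W$. In particular, $G(-m)$ satisfies \eqref{van}.
\end{theorem}

\begin{proof}
The duals $G^\ast$ form a bounded set, so there are vector bundles $U_0,U_1$, independent of $G$, and presentations $U_1^\ast \to U_0^\ast \to G^\ast \to 0$. As $G$ is reflexive, dualising gives exact sequences
\[
0 \to G \to U_0 \to U_1.
\]
Take $m$ so large that Lemma \ref{serre} applies to $U_0$ and $U_1$. Then the subsheaves $G(-m) \subset U_0(-m)$ and $(U_0/G)(-m) \subset U_1(-m)$ are WIT$_1$. By the long exact sequence, $\wh{G(-m)}$ injects into the vector bundle $W = \wh{U_0(-m)}$.
\end{proof}

Without the twist, being WIT$_1$ is not enough.

\begin{proposition}\label{counter}
On every fibration as in Section \ref{setup}, there is a WIT$_1$ vector bundle that does not satisfy \eqref{van}.
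\end{proposition}

\begin{proof}
Take a prime divisor $D \subset S$, and put $X_D = \pi^{-1}(D)$. For $k \gg 0$ the vertical sheaf $A = \OO_{X_D}(k)$ is WIT$_0$, by Serre vanishing for the projection $X \times_S Y \to Y$. Choose $m \geq 0$ such that $\OO_X(-m)$ is WIT$_1$, and an exact sequence
\[
0 \to F \to \OO_X(-m)^{\oplus p} \to A \to 0.
\]
The sheaf $F$ is locally free because $A$ has homological dimension one, and it is WIT$_1$ by (i). The sequence does not split, since $A$ is torsion. Thus $\Ext^1(A,F) \neq 0$.
\end{proof}

The next theorem identifies the missing hypothesis. The equivalence of (a) and (b) is due to Lo \cite[Lemma 2.10]{Lo2}, and is reproved along the way.

\begin{theorem}\label{criterion}
For a reflexive WIT$_1$ sheaf $F$ on $X$, the following are equivalent:
\begin{itemize}
\item[(a)] $F$ satisfies \eqref{van};
\item[(b)] $\wh F$ has no nonzero vertical subsheaf;
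\item[(c)] $F|_\xi$ is $\Psi_\xi$-WIT$_1$ for the generic point $\xi$ of every prime divisor $D \subset S$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $T$ be the maximal vertical subsheaf of $\wh F$. Apply $\Hom(-,F)$ to the triangle $\Phi^0 T \to \Phi T \to \Phi^1 T[-1]$. Since $\Phi^0T$ is torsion and $F$ is torsion-free, we get a surjection
\begin{equation}\label{surj}
\Ext^1(\Phi^1 T, F) \twoheadrightarrow \Hom(\Phi T, F) \cong \Hom(T, \wh F).
\end{equation}
As $\Phi^1T \in \mathcal B_X \cap W_{0,X}$, this shows that (a) implies (b). The converse follows from \eqref{parseval}.

Now let $t$ be the equation of a prime divisor $D$. The sequence $0 \to F(-X_D) \to F \to F|_{X_D} \to 0$ transforms into
\begin{equation}\label{mult}
0 \to \Psi^0(F|_{X_D}) \to \wh F(-Y_D) \xrightarrow{\ t\ } \wh F \to \Psi^1(F|_{X_D}) \to 0.
\end{equation}
Over the discrete valuation ring $\OO_{S,\xi}$, the first term becomes $\Psi_\xi^0(F|_\xi)$, and $T$ becomes the $t$-power torsion of $\wh F$. So (c) holds if and only if $T$ vanishes over every $\xi$, and in particular (b) implies (c). Conversely, if (c) holds, then $T$ and $\Phi^1T$ lie over a closed subset of $S$ of codimension at least two. Since $\pi$ is flat and $F$ is reflexive, $F$ has depth at least two along the support of $\Phi^1T$. Hence $\Ext^1(\Phi^1T,F)=0$, and $T=0$ by \eqref{surj}.
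\end{proof}

In \cite[Section 6]{CL}, the vanishing \eqref{van} is applied only to line bundles on Weierstrass fibrations. That case is correct.

\begin{corollary}\label{line}
If the fibres of $\pi$ over the codimension-one points of $S$ are integral, then every WIT$_1$ line bundle $F$ satisfies \eqref{van}.
\end{corollary}

\begin{proof}
With $D,\xi$ as above, let $A \subset F|_{X_D}$ be a WIT$_0$ subsheaf with WIT$_1$ quotient $A'$. Suppose $A|_\xi \neq 0$. Then $A'|_\xi$ has finite length, so $\Psi^1(F|_{X_D}) = \Psi^1(A')$ vanishes over $\xi$. By \eqref{mult}, the support of $\wh F$ misses $Y_\xi$, contradicting (iii). Therefore $\Psi^0(F|_{X_D}) = \Psi^0(A)$ vanishes over $\xi$, which is condition (c).
\end{proof}

\section{Moduli of Stable Complexes}\label{moduli}

From now on $n \geq 3$. Fix a Chern character $ch$ with $ch_0 \neq 0$, and a polynomial stability $\sigma$ of type W1 with real ample class $H$; the definition is in Appendix \ref{PSC}. Let $\mathfrak M_X$ be Lieblich's algebraic stack of complexes on $X$ without negative self-extensions \cite{Li}. Its substack $\MRP$ parametrises the $\sigma$-semistable objects $E$ of Chern character $ch$ such that:
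\begin{itemize}
\item[(R)] $H^{-1}(E)$ is reflexive;
\item[(P)] $H^{-1}(E)$ restricts to a stable sheaf on a general fibre of $\pi$.
\end{itemize}

\subsection{Presentations and polarisations}

We use the boundedness theorem in the following form: torsion-free sheaves with fixed Chern character that are slope semistable for $H$ form a bounded set. See \cite[Theorem 3.3.7]{HL} for rational $H$, and \cite[Proposition 6.3]{GT} for real $H$.

\begin{lemma}\label{presentation}
There is an integer $l \geq 1$ such that the following holds for $V = \OO_X(-k)^{\oplus l}$ and each $k \gg 0$. Every $E$ in $\MRP$ satisfies $\Ext^i(V,E)=0$ for $i>0$, and is isomorphic to a complex $[G \to V]$ with cokernel of finite length, where $G$ belongs to a bounded set of reflexive sheaves.
\end{lemma}

\begin{proof}
Put $F = H^{-1}(E)$ and $Q = H^0(E)$. By a comparison of phases (Lemma \ref{phases}), $F$ is slope semistable, $Q$ has finite length, and $\Hom(\OO_x,E)=0$ for all closed points $x$. Choose a subsheaf $F_0 \subset F$ whose colength is the length of $Q$. It is slope semistable with Chern character $-ch$. So the sheaves $F_0$ and $F = F_0^{\ast\ast}$ form bounded sets, and the length $\chi(F)-\chi(F_0)$ of $Q$ is at most some fixed $l \geq 1$.

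Take $k$ with $H^i(X,F(k))=0$ for all $i>0$ and all $F$. Then $\Ext^i(V,E)=0$ for $i>0$, and a surjection $V \to Q$ lifts to $V \to E$. In the resulting triangle $G \to V \to E$, the object $G$ is a sheaf, with an exact sequence
\[
0 \to F \to G \to V \to Q \to 0.
\]
Thus the sheaves $G$ form a bounded set, and they are torsion-free and reflexive outside the support of $Q$. Finally $\Ext^1(\OO_x,G)=0$, because $\Hom(\OO_x,E)$ and $\Ext^1(\OO_x,V)$ vanish. So the finite length sheaf $G^{\ast\ast}/G$ contains no $\OO_x$, and is zero.
\end{proof}

\begin{lemma}\label{polarisation}
Fix a vector bundle $W$ on $Y$, an integer $r>0$ and a divisor class $c$. There is a polarisation on $Y$ for which every subsheaf $G \subset W$ with $r(G)=r$, $c_1(G)=c$ and stable restriction to a general fibre is slope stable. The same is true on $X$.
\end{lemma}

\begin{proof}
Choose an ample divisor $\ell$ with $W \subset \OO_Y(\ell)^{\oplus p}$, and let $h$ be the pullback of an ample divisor on $S$. Let $A \subset G$ have rank $r'$ with $0<r'<r$. Taking $r'$-th exterior powers shows that $r'\ell - c_1(A)$ is effective or zero. Put
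\[
\delta = r'c - r\,c_1(A) = r'(c - r\ell) + r\bigl(r'\ell - c_1(A)\bigr).
\]
Since $\ell$ and $h$ are nef, the numbers $\delta \cdot \ell^i h^{n-1-i}$ are bounded below independently of $A$ and $G$. Stability on a general fibre gives $\delta \cdot h^{n-1} \geq 1$. Hence one large $k$ gives $\delta \cdot (\ell + kh)^{n-1}>0$ for all $A$ and $G$.
\end{proof}

\subsection{The open immersion}

Write $\Psi_m(E) = \Psi(E(-m))$.

\begin{theorem}\label{main}
For every $m \gg 0$, there is a polarisation on $Y$ such that $\Psi_m$ induces an open immersion
\[
\MRP \hookrightarrow \MM^s
\]
into the stack of Gieseker stable torsion-free sheaves on $Y$.
\end{theorem}

\begin{proof}
Write each $E$ in $\MRP$ as $[G \to V]$ using Lemma \ref{presentation}, and apply Theorem \ref{twist} to the set consisting of $V$ and all the $G$. Then $\Psi_m(E)$ is the complex
\[
\wh{G(-m)} \to \wh{V(-m)}
\]
in degrees $0$ and $1$. By right exactness its cokernel is $\Psi^1(H^0(E)(-m))$, which is zero because $H^0(E)$ has finite length. So $\Psi_m(E)$ is a nonzero subsheaf of $\wh{G(-m)}$, and hence of the fixed vector bundle $W$.

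For general $s$, the restriction of $\Psi_m(E)$ to $Y_s$ is the transform of the stable bundle $H^{-1}(E)(-m)|_s$. It is therefore simple of positive rank, and so stable by (iv). The Chern character of $\Psi_m(E)$ depends only on $ch$ and $m$. By Lemma \ref{polarisation}, all the $\Psi_m(E)$ are slope stable, hence Gieseker stable, for a single polarisation.

Fourier-Mukai equivalences commute with base change in the parameter scheme, so $\Psi_m$ induces an isomorphism $\mathfrak M_X \cong \mathfrak M_Y$. The substack $\MRP$ is open in $\mathfrak M_X$ by Proposition \ref{open}, and we have shown that its image is contained in the open substack $\MM^s$ of $\mathfrak M_Y$.
\end{proof}

\subsection{Comparison with the untwisted transform}

In \cite{CL}, the morphism \eqref{imm} is defined by $\Psi$ itself, under the assumption $\mu(H^{-1}(E))<b/a$. The following example meets all the hypotheses made there.

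\begin{example}\label{example}
Let $C$ be an elliptic curve, $S = \mathbb P^{n-1}$ and $X = Y = C \times S$. Let $\Psi$ be given by the Poincar\'e bundle, so that $a=1$ and $b=0$. Take a stable bundle $J$ on $C$ of rank $2$ and degree $-1$, and a line bundle $N$ of positive degree such that $J^\ast \otimes N$ is globally generated. A general section of $J^\ast \otimes N$ vanishes nowhere, and gives a surjection $J \to N$. For a hyperplane $D \subset S$, define a vector bundle $F$ by
\begin{equation}\label{modification}
0 \to F \to J \boxtimes \OO_S \to N \boxtimes \OO_D \to 0.
\end{equation}
For $s \notin D$ we have $F|_s \cong J$, which is stable of slope $-1/2 < b/a$. By Lemma \ref{polarisation}, $F$ is slope stable for some polarisation $H$. By Corollary \ref{stable}, $E = F[1]$ is a point of $\MRP$ for $ch = ch(E)$ and any $\sigma$ of type W1 with ample class $H$.

On the curve $C$, the bundle $J$ is WIT$_1$ and $N$ is WIT$_0$. So \eqref{modification} transforms into
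\[
0 \to \wh N \boxtimes \OO_D \to \wh F \to \wh J \boxtimes \OO_S \to 0.
\]
Thus $\Psi(E) = \wh F$ has torsion, and lies in $\MM^s$ for no polarisation. This also disproves \cite[Corollary 3.17]{CL}, according to which $\wh F$ would be torsion-free.
\end{example}

\begin{remark}
The proof of \cite[Theorem 3.16]{CL} fails where it claims that $F|_s$ is $\Psi_s$-WIT$_1$ for a general point $s$ of the divisor over which $A$ is supported. Unlike WIT$_0$, the property WIT$_1$ does not pass to special fibres. In the example, restricting \eqref{modification} to $X_D$ shows that $F|_s$ contains $N$ for every $s \in D$.
\end{remark}

The correct statement for the untwisted transform is as follows.

\begin{proposition}
Let $F$ be a reflexive sheaf with $\mu(F)<b/a$ that is stable on a general fibre. Then $F$ is WIT$_1$, and $\wh F$ is torsion-free if and only if $F$ satisfies condition \textup{(c)} of Theorem \ref{criterion}. If $F = H^{-1}(E)$ with $E$ in $\MRP$, then $\Psi(E)$ is a sheaf, which is also torsion-free if and only if $F$ satisfies \textup{(c)}.
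\end{proposition}

\begin{proof}
For general $s$, the object $\Psi_s(F|_s)[1]$ is simple, so it is a shift of a sheaf on the smooth curve $Y_s$. It lies in degrees $-1,0$ and has rank $b\,r(F)-a\,d(F)>0$, so it is a stable bundle in degree $0$. Hence the WIT$_0$ subsheaf of $F$ in (ii) is vertical, and therefore zero. Moreover the torsion of $\wh F$ is vertical, so the first claim follows from Theorem \ref{criterion}.

Next, $\Psi(E)$ is an extension of $\wh{H^0(E)}$ by $\wh F$. It is thus a sheaf with vertical torsion, and (c) is necessary for it to be torsion-free. Assume (c), and write $E = [G \to V]$ with $k$ so large that $V$ is WIT$_1$ and $\wh V$ is locally free. Then $G$ is WIT$_1$, being an extension of a subsheaf of $V$ by $F$. It satisfies (c), since $G|_\xi$ is an extension of $V|_\xi$ by $F|_\xi$. So $\Psi(E) \subset \wh G$ has no nonzero vertical subsheaf.
\end{proof}

\appendix

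\section{Polynomial Stability and Openness}\label{PSC}

Let $\Coh_{\leq n-2}(X)$ be the category of sheaves of dimension at most $n-2$, and $\Coh_{\geq n-1}(X)$ the category of sheaves with no nonzero subsheaf of this kind. A polynomial stability of type W1 \cite[Section 4]{CL} has heart and central charge
\[
\Ap = \langle \Coh_{\leq n-2}(X), \Coh_{\geq n-1}(X)[1] \rangle, \qquad
Z(A)(\lambda) = \sum_{i=0}^n \rho_i\, z_i(A)\, \lambda^i.
\]
Here $z_i(A) = \int_X H^i \cdot ch(A) \cdot u$, where $H$ is a real ample class and $u$ is a real class with constant term $1$. The complex numbers $\rho_0,\dots,\rho_{n-2},-\rho_{n-1},-\rho_n$ have distinct phases $\phi \in (0,1]$, with
\[
\phi(\rho_0),\ \phi(-\rho_{n-1}) > \phi(-\rho_n) > \phi(\rho_i) \qquad (1 \leq i \leq n-2).
\]
An object $E \in \Ap$ is semistable if no nonzero subobject $A$ has $\phi(Z(A)(\lambda)) > \phi(Z(E)(\lambda))$ for $\lambda \gg 0$.

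Fix $E \in \Ap$ with $ch_0(E) = -r < 0$. Order $\mathbb R^n$ lexicographically, and define additive functions
\[
v = (-z_{n-1},\dots,-z_1,z_0), \qquad \theta(A) = r\,v(A) + ch_0(A)\,v(E).
\]
Then \emph{$E$ is semistable if and only if $\theta(A) \leq 0$ for all subobjects $A$}. Indeed, the class $\Delta = r[A] + ch_0(A)[E]$ has $z_n(\Delta)=0$ and $v(\Delta) = \theta(A)$, and the imaginary parts of $Z(A)/Z(E)$ and $Z(\Delta)/Z(E)$ have the same sign. If $i$ is maximal with $z_i(\Delta) \neq 0$, then for $\lambda \gg 0$ this is the sign of $z_i(\Delta)\,\mathrm{Im}(-\rho_i/\rho_n)$. The last factor is positive for $i=0$ and negative for $1 \leq i \leq n-1$.

We note two properties of $\theta$. For a nonzero torsion sheaf $T$,
\begin{equation}\label{sign}
\theta(T)>0 \ \text{ if } \dim T = 0, \qquad \theta(T)<0 \ \text{ if } \dim T \geq 1.
\end{equation}
For $A \in \Ap$, with $F' = H^{-1}(A)$ and $F = H^{-1}(E)$, the first entry of $\theta(A)$ is
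\begin{equation}\label{first}
H^{n-1} \cdot \bigl(r\,c_1(F') - r(F')\,c_1(F)\bigr).
\end{equation}

The first lemma is known (see \cite[Proposition 2.24]{Lo1} and \cite[Lemma 4.1]{CL}).

\begin{lemma}\label{phases}
Suppose $E$ is semistable and $F = H^{-1}(E)$ is torsion-free. Then $H^0(E)$ has finite length, $\Hom(\OO_x,E)=0$ for all closed points $x$, and $F$ is slope semistable.
\end{lemma}

\begin{proof}
The quotient $H^0(E)$ has $\theta \geq 0$, and a nonzero map from the simple object $\OO_x$ of $\Ap$ is injective. So \eqref{sign} gives the first two claims. For the third, apply \eqref{first} to the subobjects $F'[1]$ with $F' \subset F$ saturated.
\end{proof}

\begin{lemma}\label{reduce}
If $E$ is not semistable, it has a subobject $A$ with $\theta(A)>0$ such that $H^{-1}(E/A)$ is torsion-free and $H^0(A)$ has finite length.
\end{lemma}

\begin{proof}
Start with any subobject $A$ with $\theta(A)>0$. First replace it by the preimage of $T[1] \subset E/A$, where $T$ is the torsion subsheaf of $H^{-1}(E/A)$. Then replace it by the kernel of $A \to H^0(A)/T_0$, where $T_0$ is the maximal finite length subsheaf of $H^0(A)$. By \eqref{sign}, neither step decreases $\theta$. The first makes $H^{-1}(E/A)$ torsion-free, and the second replaces this sheaf by a subsheaf.
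\end{proof}

\begin{corollary}\label{stable}
If $F$ is a vector bundle that is slope stable for $H$, then $F[1]$ is semistable.
\end{corollary}

\begin{proof}
Otherwise take $A$ as in Lemma \ref{reduce}. The sheaf $H^{-1}(A)$ is saturated in $F$, so by \eqref{first} it is $0$ or $F$. In the first case $A$ has finite length, so $\Hom(A,F[1])=0$ and $A=0$. In the second case $H^{-1}(F[1]/A)$ is torsion-free of rank zero, so $A=F[1]$. Both contradict $\theta(A)>0$.
\end{proof}

By a \emph{quotient husk} of a sheaf $G$ on $X$ we mean a map $G \to K$ with torsion cokernel, where $K$ is nonzero and torsion-free. We use the following analogue of the Quot scheme \cite[Theorem 10]{Ko}: given a scheme $B$ of finite type and a sheaf on $X \times B$, the quotient husks of its fibres for which $K$ has a given Hilbert polynomial have a fine moduli space, which is an algebraic space proper over $B$.

\begin{proposition}\label{open}
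The substack $\MRP$ is open in $\mathfrak M_X$.
\end{proposition}

\begin{proof}
Let $(E_\beta)$ be a family of Chern character $ch$ over a scheme $B$ of finite type, with $E_0$ in $\MRP$. Write $E_0 = [G_0 \to V]$ as in Lemma \ref{presentation}. Since $\Ext^i(V,E_0)=0$ for $i>0$, the map $V \to E_0$ extends to the family near $0$, by cohomology and base change. Complete it to a family of triangles $G_\beta \to V \to E_\beta$. It is open for $G_\beta$ to be a sheaf, for this flat family of sheaves to be reflexive \cite[IV, 12.2.1]{EGA}, and for the cokernel of $G_\beta \to V$ to have finite length. We shrink $B$ so that these conditions hold everywhere. Then each $E_\beta = [G_\beta \to V]$ lies in $\Ap$ and satisfies (R).

Consider the pairs $(s,\beta)$ for which $X_s$ is smooth and the derived restriction of $E_\beta[-1]$ to $X_s$ is a stable bundle. They form an open subset of $S \times B$. Its image in $B$ is open, and is the locus where (P) holds.

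It remains to show that the unstable locus is closed. Call a quotient husk $G_\beta \to K$ \emph{destabilising} if $G_\beta \to V$ factors through it and $A = [G_\beta \to K]$ has $\theta(A)>0$.

\emph{Step 1. If a destabilising husk exists, then $E_\beta$ is unstable.} When $H^0(A)$ has finite length, the triangle $A \to E_\beta \to [K \to V]$ is a short exact sequence in $\Ap$. Otherwise $\theta(H^{-1}(A)[1]) > \theta(A) > 0$ by \eqref{sign}. In that case $H^{-1}(A)[1]$ destabilises $E_\beta$; it is a subobject because $H^{-1}(A)$ is saturated in $H^{-1}(E_\beta)$.

\emph{Step 2. If $E_\beta$ is unstable, it has a destabilising husk whose Hilbert polynomial lies in a finite set independent of $\beta$.} Take $A$ as in Lemma \ref{reduce}, and form the triangle $K \to V \to E_\beta/A$. Then $K$ is a torsion-free sheaf, being an extension of a finite colength subsheaf of $V$ by $H^{-1}(E_\beta/A)$. The octahedral axiom gives a factorisation $G_\beta \to K \to V$ with $A \cong [G_\beta \to K]$, so this is a destabilising husk.

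Let $F'$ and $I$ be its kernel and image. All the $G_\beta$ embed in one bundle $\OO_X(e)^{\oplus p}$, so $r(F')eL - c_1(F')$ is effective or zero. Its $H$-degree is bounded above, because \eqref{first} is nonnegative. So is its $L$-degree, since $\gamma H-L$ is ample for some $\gamma>0$. Thus the torsion-free quotients $I$ of the $G_\beta$ have $L$-degree bounded above, and they form a bounded set by Grothendieck's lemma \cite[Lemma 1.7.9]{HL}. Finally, $K/I = H^0(A)$ is a finite length subsheaf of $I^{\ast\ast}/I$. Its length is at most $h^0(I^{\ast\ast}/I)$, which is bounded.

\emph{Step 3.} Let $B' \to B$ be the proper space of quotient husks with these finitely many Hilbert polynomials. The function $\theta([G_\beta \to K])$ is locally constant on $B'$. The spaces $\Hom(K,V)$ and $\Hom(G_\beta,V)$ are the fibres of linear schemes over $B'$ \cite[III, 7.7.8]{EGA}. The linear map from the first to the second is injective on fibres, because $V$ is torsion-free, so it is a closed immersion. The factorisation condition is therefore closed. Hence the destabilising husks form a closed subset of $B'$. Its image in $B$ is closed, and is the unstable locus by Steps 1 and 2.
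\end{proof}

\begin{thebibliography}{FMW}

\bibitem[BBH]{BBH} C. Bartocci, U. Bruzzo and D. Hern\'andez Ruip\'erez, \emph{Fourier-Mukai and Nahm Transforms in Geometry and Mathematical Physics}, Progr. Math. 276, Birkh\"auser, 2009.

\bibitem[Ba]{Ba} A. Bayer, \emph{Polynomial Bridgeland stability conditions and the large volume limit}, Geom. Topol. 13 (2009), 2389--2425.

\bibitem[Br]{Br} T. Bridgeland, \emph{Fourier-Mukai transforms for elliptic surfaces}, J. Reine Angew. Math. 498 (1998), 115--133; arXiv:alg-geom/9705002.

\bibitem[BM]{BM} T. Bridgeland and A. Maciocia, \emph{Fourier-Mukai transforms for K3 and elliptic fibrations}, J. Algebraic Geom. 11 (2002), 629--657; arXiv:math/9908022.

\bibitem[CL]{CL} W.-Y. Chuang and J. Lo, \emph{Stability and Fourier-Mukai transforms on higher dimensional elliptic fibrations}, arXiv:1307.1845.

\bibitem[FMW]{FMW} R. Friedman, J. W. Morgan and E. Witten, \emph{Vector bundles over elliptic fibrations}, J. Algebraic Geom. 8 (1999), 279--401; arXiv:alg-geom/9709029.

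\bibitem[GT]{GT} D. Greb and M. Toma, \emph{Compact moduli spaces for slope-semistable sheaves}, Algebr. Geom. 4 (2017), 40--78; arXiv:1303.2480.

\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique} III$_2$ and IV$_3$, Publ. Math. IH\'ES 17 (1963) and 28 (1966).

\bibitem[HL]{HL} D. Huybrechts and M. Lehn, \emph{The Geometry of Moduli Spaces of Sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Hulls and husks}, arXiv:0805.0576; see also Chapter 9 of \emph{Families of Varieties of General Type}, Cambridge University Press, 2023.

\bibitem[Li]{Li} M. Lieblich, \emph{Moduli of complexes on a proper morphism}, J. Algebraic Geom. 15 (2006), 175--206.

\bibitem[Lo1]{Lo1} J. Lo, \emph{Moduli of PT-semistable objects II}, arXiv:1011.6306.

\bibitem[Lo2]{Lo2} J. Lo, \emph{Stability and Fourier-Mukai transforms on elliptic fibrations}, arXiv:1206.4281.

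\end{thebibliography}

\end{document}
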